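# Temperature-independent bounds relating bond-breaking and bond-orientational correlations in two-dimensional supercooled liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a two-dimensional liquid found that the bond-orientational relaxation time and dynamic correlation length grow faster on cooling than their bond-breaking counterparts, and suggested the power law $\xi_B\propto\xi_\Psi^{0.54}$. We determine how far this trend can continue in a class of models in which both relaxations, including the elastic rotation of distant bonds, are driven by the same local rearrangements. For any stationary statistics of the rearrangements, the ratio of the integrated relaxation times is bounded independently of temperature. For positively correlated rearrangements we obtain temperature-independent bounds between the two correlation lengths. For independent avalanches of any shape, the peak susceptibilities agree within a constant factor for every size of the observation region. Under the usual scaling assumptions the asymptotic exponent is therefore 1. If relaxed domains develop sharp boundaries, the ratios of the times and of the lengths both tend to one. A solvable model of diffusing defects shows the faster growth of the orientational quantities as a logarithmic correction to this limit.

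## 1. Introduction

The size of dynamically heterogeneous regions in a glass former is measured through a weight function, which records whether a particle has relaxed [1]. In two dimensions the choice of weight matters. Long-wavelength fluctuations dominate particle displacements [2–4], so structural relaxation is usually followed through broken bonds [5] or through the local bond-orientational order.

Flenner and Szamel [6] compared these two choices in a Lennard-Jones mixture for $0.45\le T\le1.0$. The bond-breaking time $\tau_B$ exceeded the bond-orientational time $\tau_\Psi$, and the maximum correlation length $\xi_B$ exceeded $\xi_\Psi$. However, both orientational quantities grew faster on cooling, and the lengths could be fitted by $\xi_B\propto\xi_\Psi^{\gamma}$ with $\gamma=0.54\pm0.05$. They left open whether this law survives at lower temperatures. If it did, the lengths would cross and then separate without limit.

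Scalliet, Guiselin and Berthier [7] later reached much lower temperatures in a different liquid. They found that relaxed domains become compact and that the local fraction of unbroken bonds becomes nearly bimodal. We are not aware of a subsequent determination of the asymptotic relation between the two lengths.

On the theoretical side, Toninelli *et al.* [8] calculated four-point functions of an all-or-nothing weight for independent rearranging regions and for diffusing defects. Berthier, Chandler and Garrahan [9] and Chandler *et al.* [10] explained the wave-vector dependence of relaxation times and susceptibilities by separating the first local event from later ones. These works treat particular mechanisms or use approximate factorizations.

Here we derive inequalities between the two kinds of correlations that hold at every temperature and do not require solving the dynamics. They are exact within the class of models defined in Section 2. That a given molecular liquid belongs to this class is an assumption, which we do not prove.

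## 2. Model

We divide the plane into particle-sized cells $x\in\mathbb Z^2$. A history of rearrangements assigns to each cell and time interval $I$ an activity $A_x(I)\ge0$, which is additive over disjoint intervals. Given the history, a bond in cell $x$ survives the interval with probability $u_x(I)=e^{-A_x(I)}$. We write $u_x(t)$ when $I=(0,t]$.

We assume that the statistics of the history are invariant under translations in space and time. They need not be Markovian, and they may depend on temperature in any way.

The bond-breaking weight $w^B_x(t)$ is the fraction of intact bonds in the cell. The bond-orientational weight represents $\Psi_6(t)\Psi_6^*(0)$, normalized to its plateau value. We write it as

$$w_x^\Psi(t)=\psi_x\,e^{6i\theta_x},$$

where $\psi_x$ describes the loss of local order and $\theta_x$ is an elastic rotation. We make three assumptions about these weights.

**(i) Local response.** Given the history, the $w_x^B$ are independent with means $u_x$, and the $\psi_x$ are independent with means $f(u_x)$. All their conditional variances are at most one. The response curve obeys $f(0)=0$, $f(1)=1$, $f(u)\le u$ and

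$$a\,n\,u^{n-1}\le f'(u)\le n \tag{1}$$

for some integer $n\ge2$ and some $0<a\le1$.

For example, suppose each event preserves a bond with probability $z_B$ and preserves the orientation with probability $z_\Psi$, where $0<z_\Psi<z_B<1$. Then $f(u)=u^m$ with $m=\ln z_\Psi/\ln z_B$, and (1) holds with $n=\lceil m\rceil$ and $a=m/n$.

**(ii) Elastic response.** A rearrangement rotates distant bonds without breaking them [11, 12]. We take

$$6\theta_x=\sum_y \mathbf k(x-y)\cdot\boldsymbol\sigma_y .$$

Given the history, the two components of each eigenstrain $\boldsymbol\sigma_y$ are centred Gaussian variables of variance $2(1-u_y)$. They are independent of one another and of the $\psi_x$. The kernel is any real function for which

$$D=\sup_{\mathbf q}|\hat{\mathbf k}(\mathbf q)|^2,\qquad D_1=\sum_y(1+|y|_1)\,|\mathbf k(y)|^2$$

are finite. This includes the two-dimensional Eshelby rotation field, which decays as $|y|^{-2}$ and has a bounded Fourier transform. Parseval's identity gives $\sum_y|\mathbf k(y)|^2\le D$.

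**(iii) Uniformity.** The constants $n$ and $a$, and upper bounds on $D$ and $D_1$, can be chosen independently of temperature. Cooling thus changes where and when rearrangements occur, but changes the effect of a single rearrangement only by bounded factors.

Averaging at fixed history, the mean of $w_x^\Psi$ is

$$p_x=f(u_x)\,e^{-E_x},\qquad E_x=\sum_y|\mathbf k(x-y)|^2(1-u_y)\in[0,D]. \tag{2}$$

We will use the temperature-independent constants

$$\kappa=ae^{-D},\qquad M=n+D_1,\qquad N_0=1+2D .$$

## 3. Relaxation functions and their characteristic times

We first consider $C_B(t)=\langle u_x(t)\rangle$ and $C_\Psi(t)=\langle p_x(t)\rangle$. As in [6], $\tau_w$ is defined by $C_w(\tau_w)=e^{-1}$. We also use $\tau_w^{\rm int}=\int_0^\infty C_w\,dt$.

**Result 1.** *For any stationary history and all $t$,*

$$\kappa\,C_B(nt)\le C_\Psi(t)\le C_B(t). \tag{3}$$

*Hence $1\le\tau_B^{\rm int}/\tau_\Psi^{\rm int}\le n/\kappa$ whenever these times are finite.*

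The upper bound in (3) follows from $p_x\le u_x$. For the lower bound, divide $(0,nt]$ into consecutive intervals $I_1,\dots,I_n$ of length $t$. Hölder's inequality and stationarity give

$$\langle u_x(nt)\rangle=\Big\langle\prod_{j=1}^n u_x(I_j)\Big\rangle\le\prod_{j=1}^n\langle u_x(I_j)^n\rangle^{1/n}=\langle u_x(t)^n\rangle . \tag{4}$$

Integrating (1) gives $f(u)\ge au^n$, so $p_x\ge\kappa u_x^n$. This proves (3).

The ratio $\tau_B/\tau_\Psi$ is also bounded when $C_B=\exp[-(t/\tau_B)^\beta]$ with a fixed $\beta$; the fits in [6] gave $\beta\approx0.67$ at all temperatures. From (1) and (2),

$$1-p_x\le n(1-u_x)+E_x,$$

so $1-C_\Psi\le(n+D)(1-C_B)\le(n+D)(t/\tau_B)^\beta$. Setting $t=\tau_\Psi$ yields

$$1\le\frac{\tau_B}{\tau_\Psi}\le\left(\frac{n+D}{1-e^{-1}}\right)^{1/\beta}. \tag{5}$$

Next we identify what controls the remaining gap. For nearest-neighbour vectors $e$, define

$$\delta(t)=\max_e\,\langle u_0(1-u_e)\rangle=\langle u_0(1-u_0)\rangle+\tfrac12\max_e\,\langle(u_0-u_e)^2\rangle . \tag{6}$$

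This is the probability that a bond survives while a bond in the adjacent cell breaks, so it can be measured from bond-breaking data alone. It is small when $u$ is bimodal and domain boundaries are rare, which is the trend reported in [7].

**Result 2.** *For any stationary history and all $t$,*

$$0\le C_B(t)-C_\Psi(t)\le M\delta(t). \tag{7}$$

To prove this, note that $f\ge0$ and $1-f(u)\le n(1-u)$ imply

$$u-f(u)\le\min\{u,(n-1)(1-u)\}\le n\,u(1-u).$$

The last step follows by treating $u\le1-1/n$ and $u>1-1/n$ separately. Using $1-e^{-E}\le E$, we obtain

$$0\le u_0-p_0\le n\,u_0(1-u_0)+\sum_y|\mathbf k(-y)|^2\,u_0(1-u_y). \tag{8}$$

Any three numbers in $[0,1]$ satisfy $u(1-u'')\le u(1-u')+u'(1-u'')$. Applying this along a shortest lattice path gives $\langle u_0(1-u_y)\rangle\le|y|_1\delta$ for $y\ne0$. Equation (6) gives $\langle u_0(1-u_0)\rangle\le\delta$. Averaging (8) now proves (7).

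Suppose that $\delta(t)\le\bar\delta$ at all times and that $C_B$ is convex. Let $\beta=-d\ln C_B/d\ln t$ at $t=\tau_B$, which is the stretching exponent for a stretched exponential. Convexity gives

$$C_B(\tau_\Psi)-e^{-1}\ge\frac{\beta}{e}\Big(1-\frac{\tau_\Psi}{\tau_B}\Big).$$

The left side equals $C_B(\tau_\Psi)-C_\Psi(\tau_\Psi)$, so (7) yields

$$0\le1-\frac{\tau_\Psi}{\tau_B}\le\frac{eM\bar\delta}{\beta}. \tag{9}$$

A liquid whose domains sharpen on cooling, $\bar\delta\to0$ at fixed $\beta$, must therefore have $\tau_\Psi$ catch up with $\tau_B$. Elastic rotations do not prevent this, because $\sum_y|y|\,|\mathbf k(y)|^2$ converges.

## 4. Dynamic Correlation Lengths

Let $G_4^w(r;t)=\mathrm{Cov}(w_0,w_r)$, with complex conjugation of the second argument understood. Its Fourier transform is the four-point structure factor $S_4^w(q;t)$. To resolve length scales we use the block susceptibility [13],

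$$\chi_w(R;t)=X_R[w],\qquad X_R[w]=R^{-2}\,\mathrm{Var}\Big(\sum_{x\in\Lambda_R}w_x(t)\Big),$$

where $\Lambda_R$ is an $R\times R$ block in the infinite system. For summable correlations it tends to $S_4^w(0;t)$ as $R\to\infty$.

Fluctuations at fixed history contribute only a bounded background:

$$0\le\chi_B-X_R[u]\le N_0,\qquad 0\le\chi_\Psi-X_R[p]\le N_0. \tag{10}$$

By the law of total variance, each difference is $R^{-2}$ times the mean conditional variance of the block sum. The independent local factors contribute at most $R^2$ to that variance.

For $\Psi$ there remains the conditional variance of $\sum_x c_x$, where $c_x=f(u_x)e^{6i\theta_x}$. The Gaussian Poincaré inequality bounds it by the conditional mean of

$$2\sum_y\Big|\sum_{x\in\Lambda_R}c_x\,\mathbf k(x-y)\Big|^2\le2D\sum_{x\in\Lambda_R}|c_x|^2\le2DR^2,$$

where the first inequality uses Parseval's identity. This proves (10).

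We define the range of the correlations at level $\epsilon$ as

$$\ell_w(\epsilon)=\sup\{R:\ \chi_w(R;t)>\epsilon R^2\ \text{for some } t\}.$$

It is the largest block whose average weight fluctuates by more than $\sqrt\epsilon$. Like the maximum lengths of [6], it is maximized over time. If $G_4^w$ scales with one length $\xi_w$ and an amplitude of order one, then $\ell_w(\epsilon)\propto\xi_w$.

### Positively correlated rearrangements

We call the rearrangements positively correlated if the variables $u_x(t)$ are *associated* [14]. This means that any two bounded, coordinatewise increasing functions of them have non-negative covariance.

The property holds whenever the activity is an increasing function of any of the following:

- a Poisson process [15];
- a Gaussian field with non-negative covariances [16];
- an equilibrium trajectory of ferromagnetic Glauber dynamics [17].

It therefore covers independent rearranging regions, diffusing defects, branching avalanches, and mobility controlled by an Ising-like order parameter.

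**Result 3.** *For positively correlated rearrangements and all $R$ and $t$,*

$$\chi_\Psi\le(n+D)^2\chi_B+N_0,\qquad 
\frac{\chi_B}{R^2}\le\Big(\frac{\chi_\Psi}{\kappa^2R^2}\Big)^{1/(2n-1)}+\frac{N_0}{R^2}. \tag{11}$$

*Consequently, with $R_\epsilon=\sqrt{2N_0/\epsilon}$,*

$$\ell_\Psi(\epsilon)\le\max\Big\{\ell_B\Big(\frac{\epsilon}{2(n+D)^2}\Big),R_\epsilon\Big\},\qquad
\ell_B(\epsilon)\le\max\Big\{\ell_\Psi\Big(\kappa^2(\epsilon/2)^{2n-1}\Big),R_\epsilon\Big\}. \tag{12}$$

*If $\mathbf k=0$, the exponential decay lengths, defined by $1/\xi_w(t)=\liminf_{|r|\to\infty}[-\ln G_4^w(r;t)]/|r|$, satisfy*

$$\xi_\Psi(t)\le\xi_B(t)\le n\,\xi_\Psi(t). \tag{13}$$

We use a comparison principle of Newman [18]. If $Y_x$ and $Z_x-Y_x$ are increasing functions of the field $u$, then

$$0\le\mathrm{Cov}(Y_0,Y_r)\le\mathrm{Cov}(Z_0,Z_r).$$

Indeed, on writing $Z=Y+(Z-Y)$, all four covariances are non-negative.

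We apply it twice. First,

$$p_x-\kappa u_x^n=\big[f(u_x)-au_x^n\big]e^{-E_x}+au_x^n\big[e^{-E_x}-e^{-D}\big]$$

is increasing, since every factor is non-negative and increasing. Second, (1) and (2) give

$$0\le\frac{\partial p_x}{\partial u_y}\le n\,\mathbb 1_{x=y}+|\mathbf k(x-y)|^2 .$$

Thus $Z_x-p_x$ is increasing for $Z_x=nu_x+\sum_y|\mathbf k(x-y)|^2u_y$. The triangle inequality for standard deviations and translation invariance give $X_R[Z]\le(n+D)^2X_R[u]$. Therefore

$$\kappa^2X_R[u^n]\le X_R[p]\le(n+D)^2X_R[u]. \tag{14}$$

Together with (10), this proves the first inequality in (11).

For the second we must recover the correlations of $u$ from those of $u^n$. For $v,v'\in[0,1]$, let

$$H(v,v')=\mathrm{Cov}\big(\mathbb 1_{u_0>v},\mathbb 1_{u_r>v'}\big).$$

Association gives $0\le H\le1/4$. Hoeffding's identity [19] states that

$$\mathrm{Cov}(u_0^m,u_r^m)=m^2\iint(vv')^{m-1}H\,dv\,dv' .$$

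For $0<\eta<1$, Hölder's inequality then gives

$$\mathrm{Cov}(u_0,u_r)\le\mathrm{Cov}(u_0^n,u_r^n)^{\eta}\left[\frac14\iint(vv')^{-(n-1)\eta/(1-\eta)}\,dv\,dv'\right]^{1-\eta}. \tag{15}$$

The bracket is finite for every $\eta<1/n$, and it equals one for $\eta=1/(2n-1)$. Take the latter value and average over all pairs of cells in the block. Concavity gives

$$X_R[u]/R^2\le\big(X_R[u^n]/R^2\big)^\eta .$$

Equations (10) and (14) now complete the proof of (11). Equation (12) follows because $N_0<\epsilon R^2/2$ when $R>R_\epsilon$.

If $\mathbf k=0$ and $r\ne0$, then $G_4^B=\mathrm{Cov}(u_0,u_r)$ and $G_4^\Psi=\mathrm{Cov}(p_0,p_r)$. The comparison principle and (15) give

$$G_4^\Psi\le n^2G_4^B,\qquad G_4^B\le\mathrm{const}\times(G_4^\Psi)^\eta .$$

Taking logarithms and then letting $\eta\uparrow1/n$ proves (13).

The length in (13) is the large-distance decay length against which the Ornstein–Zernike fits of [6] were checked. Maximizing over time gives $1\le\xi_B^{\max}/\xi_\Psi^{\max}\le n$.

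Elastic rotations can give $G_4^\Psi$ a power-law tail, and then (12) is the appropriate statement. Suppose that $\xi_B$ diverges on cooling and that, for each small fixed $\epsilon$, $\ell_B(\epsilon)/\xi_B$ stays between two positive constants. By (12), the same is true of $\ell_\Psi(\epsilon)/\xi_B$. In either case a power law between diverging lengths can only have $\gamma=1$.

### Domains with sharp boundaries

When $\delta$ is small, no assumption about the sign of the correlations is needed.

**Result 4.** *For any stationary history and all $R$ and $t$,*

$$|\chi_B(R;t)-\chi_\Psi(R;t)|\le2M\delta(t)R^2+N_0. \tag{16}$$

*If $\delta(t)\le\bar\delta$ at all times and $\epsilon'=(2M+N_0)\bar\delta<\epsilon$, then*

$$\ell_B(\epsilon+\epsilon')\le\ell_\Psi(\epsilon)\le\ell_B(\epsilon-\epsilon'), \tag{17}$$

*provided the left side is at least $\bar\delta^{-1/2}$.*

Since $0\le p_x\le u_x\le1$, both $\langle u_0u_r\rangle-\langle p_0p_r\rangle$ and $\langle u_0\rangle^2-\langle p_0\rangle^2$ lie between $0$ and $2\langle u_0-p_0\rangle$. By (7), the covariances of $u$ and $p$ therefore differ by at most $2M\delta$. Summing over the block and using (10) proves (16). For $R\ge\bar\delta^{-1/2}$ the right side of (16) is at most $\epsilon'R^2$, which gives (17).

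Consider compact domains of size $\xi$, with partially relaxed cells confined to their boundaries. In precise terms, assume $\bar\delta=\mathrm{const}/\xi$ and $\ell_B(\epsilon)=\xi F(\epsilon)+O(1)$, with $F$ positive and Lipschitz near the chosen level. Then (9) and (17) give

$$\ell_B=\ell_\Psi+O(1),\qquad \tau_B/\tau_\Psi=1+O(1/\xi). \tag{18}$$

A constant positive offset between the lengths has the apparent exponent $d\ln\ell_B/d\ln\ell_\Psi=\ell_\Psi/\ell_B<1$. A fitted exponent well below one over a narrow window is thus compatible with asymptotically equal lengths.

### Diffusing defects

The observed faster growth can be derived explicitly in a standard model [8]. Defects of density $c$ perform independent random walks, and cooling corresponds to $c\to0$. While a defect occupies a cell, it breaks bonds at rate $\lambda_B$ and erases orientation at rate $\lambda_\Psi=n\lambda_B$. We set $\mathbf k=0$ and define the lengths by the small-$q$ form $S_4^w(q;t)=S_4^w(0;t)[1-q^2\xi_w(t)^2+\dots]$.

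**Result 5.** *Let $L=\ln\tau_\Psi$ and $b=4\pi(\lambda_B^{-1}-\lambda_\Psi^{-1})>0$. As $c\to0$,*

$$\frac{\tau_B}{\tau_\Psi}=1+\frac bL+O(L^{-2}),\qquad
\frac{\xi_B(\tau_B)}{\xi_\Psi(\tau_\Psi)}=1+\frac b{2L}+o(L^{-1}). \tag{19}$$

*At equal times $t$ of order $\tau_\Psi$, $\xi_B(t)/\xi_\Psi(t)=1+o(L^{-1})$.*

The derivation is given in the Appendix. To leading order each susceptibility peaks at its own $\tau_w$, so (19) compares the lengths at the susceptibility peaks.

The pattern is the one found in [6]. The two lengths follow a common curve in time, and bond breaking reaches the larger length because it relaxes later. Both ratios approach one from above, so the orientational time and length grow by the larger factors on cooling.

## 5. Dynamic Susceptibilities

The second bound in (11) is nonlinear, so it loses information when the amplitude of $G_4$ decreases on cooling, as it does for fractal domains. We now remove this loss for independent avalanches.

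Suppose that $A_x(I)=\sum_\omega A_x^\omega(I)$, where the avalanches $\omega$ form a Poisson process with an intensity $\mu$ invariant in space and time. An avalanche may have any shape, duration and internal correlations. A rearranging region, the whole trajectory of a defect, and a branching tree of facilitated events are all examples.

Let $\chi_w^*(R)=\sup_t\chi_w(R;t)$ be the peak block susceptibility.

**Result 6.** *For independent avalanches, with $\Gamma=\max\{(n+D)^2,(1+n^2)/\kappa^2\}$,*

$$\chi_\Psi^*(R)\le\Gamma\chi_B^*(R)+N_0,\qquad\chi_B^*(R)\le\Gamma\chi_\Psi^*(R)+N_0 \tag{20}$$

*for every block size $R$ and every temperature.*

These histories are associated [15], so the first inequality follows from (11). For the second, we compare bond breaking at time $nt$ with orientation at time $t$. With the intervals $I_j$ of (4), define for each avalanche

$$\alpha_x=1-e^{-A_x^\omega((0,nt])},\qquad\beta_x^j=1-e^{-nA_x^\omega(I_j)} .$$

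Subadditivity of $1-e^{-A}$ gives $\alpha_x\le\sum_j\beta_x^j$. Let

$$K(r)=\int\alpha_0\alpha_r\,d\mu,\qquad K'(r)=\int\beta_0^1\beta_r^1\,d\mu,\qquad P=\langle u_0(t)^n\rangle .$$

The Poisson formula $\langle e^{-\sum_\omega Y(\omega)}\rangle=\exp[-\int(1-e^{-Y})\,d\mu]$ gives

$$G(r)\equiv\mathrm{Cov}\big(u_0(nt),u_r(nt)\big)=\langle u_0(nt)u_r(nt)\rangle\big(1-e^{-K(r)}\big),$$

$$G'(r)\equiv\mathrm{Cov}\big(u_0(t)^n,u_r(t)^n\big)=P^2\big(e^{K'(r)}-1\big)\ge P^2K'(r).$$

Applying the argument of (4) to the product $u_0u_r$ shows that $\langle u_0(nt)u_r(nt)\rangle\le P^2+G'(r)$. Since $1-e^{-K}\le\min\{1,K\}$, it follows that

$$G(r)\le P^2K(r)+G'(r). \tag{21}$$

The Cauchy–Schwarz inequality and stationarity in time give

$$\sum_{x,y\in\Lambda_R}K(x-y)=\int\Big(\sum_{x\in\Lambda_R}\alpha_x\Big)^2d\mu\le n\sum_{j=1}^n\int\Big(\sum_{x\in\Lambda_R}\beta_x^j\Big)^2d\mu=n^2\sum_{x,y\in\Lambda_R}K'(x-y).$$

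Summing (21) over the block therefore yields $X_R[u(nt)]\le(1+n^2)X_R[u(t)^n]$. With (10) and (14), this becomes

$$\chi_B(R;nt)\le\frac{1+n^2}{\kappa^2}\,\chi_\Psi(R;t)+N_0 .$$

Maximizing over $t$ proves (20).

In a block analysis [13], the dynamic length is obtained from the collapse

$$\chi_w^*(R)=\chi_w^{\max}F_w(R/\xi_w),$$

where $F_w$ is independent of temperature and increases continuously from 0 to 1. Suppose that this form holds for both weights and that the susceptibilities and lengths diverge on cooling.

Taking $R\to\infty$ in (20) confines $\chi_B^{\max}/\chi_\Psi^{\max}$ asymptotically to $[\Gamma^{-1},\Gamma]$. Next choose $R$ so that $F_B(R/\xi_B)=1/2$. Equation (20) gives

$$F_\Psi(R/\xi_\Psi)\ge\frac1{2\Gamma^2}-o(1),$$

which bounds $\xi_B/\xi_\Psi$ from below. Exchanging the two weights bounds it from above.

Thus $\gamma=1$ for any fractal dimension of the domains and any growth law $\xi(T)$. The exponent relating the peak susceptibility to the length is also the same for both weights.

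## 6. Conclusions

We have extended the comparison of bond-breaking and bond-orientational correlations from a finite temperature window to all temperatures, for models obeying assumptions (i)–(iii). Stationarity alone bounds the ratio of the integrated relaxation times. Positive correlations bound the two lengths in terms of each other, and independent avalanches give linear bounds on the peak susceptibilities at every scale.

Under the scaling assumptions stated with each result, the law $\xi_B\propto\xi_\Psi^{0.54}$ can only be a crossover, and the asymptotic exponent is one. The ratios themselves tend to one for sharply bounded domains and for diffusing defects. In the defect model the approach is logarithmic, with the orientational time and length growing faster, as in the simulations.

These results are not a proof for the Lennard-Jones mixture itself, and they do not predict the value 0.54. Assumption (ii) keeps the eigenstrain of a cell bounded and so omits rotation by sustained viscous flow. We also do not know whether kinetically constrained models have associated activity. Results 1, 2 and 4 do not need that property.

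The assumptions can be tested with existing simulation methods. The curve $f$ can be estimated by averaging the orientational weight at fixed local bond survival. Equation (7) then predicts that the gap $C_B-C_\Psi$ closes at least as fast as $\delta$.

## Appendix. Calculating the Correlation Lengths of Diffusing Defects

Logarithmic corrections for two-dimensional defects are known for the persistence function [20] and for the survival probability among partially absorbing traps [21]. Here we need the dependence of the first correction to the four-point length on the probe.

**Exact transforms.** Each defect hops across each edge at unit rate. Consider a probe of rate $\lambda$ on a set $S$ of cells. Let $1-\phi(y,t)$ be the mean of $\exp(-\lambda\times\text{time spent in }S)$ for a defect starting at $y$. Then

$$\partial_t\phi=\Delta\phi+\lambda\mathbb 1_S(1-\phi),\qquad\phi(y,0)=0 .$$

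By the Poisson formula, the mean of the product of the survival factors on $S$ is $\exp[-c\sum_y\phi(y,t)]$. Define

$$g_r(s)=\int\frac{d^2q}{(2\pi)^2}\frac{e^{iq\cdot r}}{s+\Omega(q)},\qquad\Omega=4-2\cos q_1-2\cos q_2,\qquad h=g_0+\lambda^{-1},$$

where the integral is over the Brillouin zone. The Laplace transform of $\sum_y\phi$ is $1/(s^2h)$ for $S=\{0\}$ and $2/[s^2(h+g_r)]$ for $S=\{0,r\}$. Hence $C=e^{-c\Phi}$ and $G_4(r)=C^2(e^{K_r}-1)$, with

$$\hat\Phi=\frac1{s^2h},\qquad
\hat K_r=\frac{2c}{s^2}\frac{g_r}{h(h+g_r)}=\frac{2c}{s^2}\left[\frac{g_r}{h^2}-\frac{g_r^2}{h^3}+\frac{g_r^3}{h^3(h+g_r)}\right]. \tag{A.1}$$

Local noise adds a bounded term at $r=0$. It is negligible here, because $\sum_rG_4$ will be of order $1/c$.

**Estimates for the inversion.** We set $s=z/t$ and integrate along the rays $\arg z=\pm3\pi/4$, $|z|\ge1$, joined by an arc of the unit circle. Three estimates hold in the sector $|\arg s|\le3\pi/4$.

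(a) Both $|h|$ and $|h+g_r|$ are at least $\cos(3\pi/8)\,h(|s|)$. The reason is that each is a positive combination of $1$ and the numbers $(s+\Omega)^{-1}$, whose arguments lie between $0$ and $-\arg s$. We also use $|s+\Omega|\le|s|+\Omega$ and $g_r(|s|)\ge0$.

(b) For $j=0,1$ and $2\le m<\infty$, the $\ell^m$ norms in $r$ obey

$$\big\||r|^jg_r\big\|_m\le\mathrm{const}\times|s|^{-1/m-j/2}.$$

This is the Hausdorff–Young inequality, with $|s+\Omega|\ge\mathrm{const}\times(|s|+q^2)$.

(c) The standard expansion $4\pi g_0=\ln(32/s)+O(|s\ln s|)$ gives, for $|z|\le\sqrt t$,

$$\frac1{4\pi h}=\frac1{L_\lambda}+\frac{\ln z}{L_\lambda^2}+O\Big(\frac{1+|\ln z|^2}{L_\lambda^3}\Big),\qquad L_\lambda=\ln(32t)+\frac{4\pi}\lambda .$$

The part of the contour with $|z|>\sqrt t$ is exponentially small in $\sqrt t$.

**Relaxation times.** Inverting $\hat\Phi$ with (c) gives

$$\Phi(t)=\frac{4\pi t}{L_\lambda}\Big[1+\frac{1-\gamma_E}{L_\lambda}+O(L_\lambda^{-2})\Big],$$

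where $\gamma_E$ is Euler's constant. The condition $c\Phi(\tau)=1$ becomes

$$4\pi c\,\tau=\ln(32\tau)+\frac{4\pi}\lambda-1+\gamma_E+O(L^{-1}). \tag{A.2}$$

By (3), with $\kappa=1$, the ratio $\tau_B/\tau_\Psi$ lies in $[1,n]$. Dividing the two versions of (A.2) gives

$$\frac{\tau_B}{\tau_\Psi}=1+\frac{b+\ln(\tau_B/\tau_\Psi)}L+O(L^{-2}).$$

This shows that the logarithm is $O(L^{-1})$ and proves the first relation in (19).

The limit of one is a consequence of recurrence. In three dimensions $g_0(0)$ is finite, and the ratio instead tends to $[g_0(0)+\lambda_B^{-1}]/[g_0(0)+\lambda_\Psi^{-1}]>1$.

**Correlation lengths.** We have $\xi^2=J_1/(4J_0)$, where

$$J_j=\sum_r|r|^{2j}(e^{K_r}-1).$$

Take $t$ of order $\tau_\Psi$ and let $\zeta=32\pi^2ct/L_\lambda^2$, which is $O(L^{-1})$. We expand $e^K-1$ in powers of $K$.

For the linear term we use the exact sums $\sum_rg_r=1/s$ and $\sum_r|r|^2g_r=4/s^2$. As $s\to0$, Parseval's identity gives $\sum_rg_r^2\sim1/(4\pi s)$ and $\sum_r|r|^2g_r^2\sim1/(6\pi s^2)$. By (a) and (b), the last term of (A.1) contributes at relative order $L^{-2}$. Therefore

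$$\sum_r|r|^{2j}K_r=\zeta\,t^{1+j}\Big[m_j+\frac{a_j}L+o(L^{-1})\Big],\qquad m_0=\tfrac12,\quad m_1=\tfrac23 .$$

The constants $a_j$ come from the $\ln z$ term in (c) and from the sums of $g_r^2$. Neither depends on $\lambda$.

For the quadratic term, write $K_r=\zeta(\varphi_r+\varrho_r)$, where

$$\varphi_r=\frac1{2\pi i}\int e^zz^{-2}g_r(z/t)\,dz$$

is independent of $\lambda$. Estimates (a)–(c) give $\||r|^j\varrho_r\|_2=O(t^{(1+j)/2}/L)$. Parseval's identity and dominated convergence give $t^{-1-j}\sum_r|r|^{2j}\varphi_r^2\to2b_j$ for constants $b_j$, again independent of $\lambda$.

Finally, $0\le K_r\le c\Phi=O(1)$. All higher terms are thus bounded by a constant times

$$\sum_r|r|^{2j}K_r^3\le\big\||r|^jK\big\|_3^2\,\|K\|_3=O(\zeta^3t^{1+j}).$$

Collecting terms, $J_j=\zeta t^{1+j}[m_j+a_j/L+b_j\zeta+o(L^{-1})]$. Hence

$$\xi(t)^2=\frac t3\Big[1+\frac{a'}L+b'\zeta+o(L^{-1})\Big], \tag{A.3}$$

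with $a'$ and $b'$ independent of the probe.

The values of $\zeta$ for the two probes differ by $O(L^{-2})$. This holds both at equal times and at their respective relaxation times. At equal times, (A.3) therefore gives $\xi_B/\xi_\Psi=1+o(L^{-1})$. At the relaxation times it gives

$$\frac{\xi_B(\tau_B)}{\xi_\Psi(\tau_\Psi)}=\Big(\frac{\tau_B}{\tau_\Psi}\Big)^{1/2}\big[1+o(L^{-1})\big],$$

which completes the derivation of (19).

To leading order $S_4(0;t)=C^2J_0=(C\ln C)^2/c$, which is largest at $C=e^{-1}$, as stated after Result 5.

## References

[1] Berthier L, Biroli G, Bouchaud J-P, Cipelletti L and van Saarloos W (eds) 2011 *Dynamical Heterogeneities in Glasses, Colloids, and Granular Media* (Oxford University Press)

[2] Flenner E and Szamel G 2015 *Nat. Commun.* **6** 7392

[3] Shiba H, Yamada Y, Kawasaki T and Kim K 2016 *Phys. Rev. Lett.* **117** 245701

[4] Vivek S, Kelleher C P, Chaikin P M and Weeks E R 2017 *Proc. Natl Acad. Sci. USA* **114** 1850; Illing B *et al.* 2017 *Proc. Natl Acad. Sci. USA* **114** 1856

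[5] Yamamoto R and Onuki A 1998 *Phys. Rev. E* **58** 3515

[6] Flenner E and Szamel G 2016 Dynamic heterogeneity in two-dimensional supercooled liquids: comparison of bond-breaking and bond-orientational correlations, arXiv:1603.01343

[7] Scalliet C, Guiselin B and Berthier L 2022 *Phys. Rev. X* **12** 041028

[8] Toninelli C, Wyart M, Berthier L, Biroli G and Bouchaud J-P 2005 *Phys. Rev. E* **71** 041505

[9] Berthier L, Chandler D and Garrahan J P 2005 *Europhys. Lett.* **69** 320

[10] Chandler D, Garrahan J P, Jack R L, Maibaum L and Pan A C 2006 *Phys. Rev. E* **74** 051501

[11] Dyre J C 1999 *Phys. Rev. E* **59** 2458

[12] Lemaître A 2014 *Phys. Rev. Lett.* **113** 245702

[13] Chakrabarty S, Tah I, Karmakar S and Dasgupta C 2017 *Phys. Rev. Lett.* **119** 205502

[14] Esary J D, Proschan F and Walkup D W 1967 *Ann. Math. Stat.* **38** 1466

[15] Last G and Penrose M 2017 *Lectures on the Poisson Process* (Cambridge University Press) ch. 20

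[16] Pitt L D 1982 *Ann. Probab.* **10** 496

[17] Harris T E 1977 *Ann. Probab.* **5** 451

[18] Newman C M 1980 *Commun. Math. Phys.* **74** 119

[19] Lehmann E L 1966 *Ann. Math. Stat.* **37** 1137

[20] Jack R L, Berthier L and Garrahan J P 2005 *Phys. Rev. E* **72** 016103

[21] Drewitz A, Gärtner J, Ramírez A F and Sun R 2010 Survival probability of a random walk among a Poisson system of moving traps, arXiv:1010.3958
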